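\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\BCon}{BCon}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}

\title{Periodic localizations and compactified Jacobians of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

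\begin{document}

\begin{abstract}
Fix a connected nodal curve $X$ with dual graph $G$. A compactified Jacobian of $X$ is an open substack of the stack of rank one torsion-free sheaves that has a proper good moduli space. The smoothable ones are known to correspond to V-stability conditions. We classify all compactified Jacobians of $X$, whether or not they are smoothable or fine. They correspond to periodic systems of single-element extensions of oriented graphic matroids, and so to periodic zonotopal tilings. The index of the period lattice is $1$ exactly in the smoothable case, and a connected fine compactified Jacobian of index $r$ has $r$ times as many irreducible components as $G$ has spanning trees. Finally, we show that if $X$ has no separating pair of nodes, then all of its connected compactified Jacobians are smoothable.
\end{abstract}
\maketitle

\section{Introduction}

A \textit{compactified Jacobian} of a connected nodal curve $X$ is a nonempty open substack of the stack of rank one torsion-free sheaves of a fixed Euler characteristic $\chi$ that admits a proper good moduli space \cite{PT1,PT2,FPV1}. It is \textit{fine} if all of its sheaves are simple, and \textit{smoothable} if it is a limit of Jacobians in every one-parameter smoothing of $X$. The classical examples of Oda and Seshadri \cite{OS} are smoothable. By work of Pagani and Tommasi \cite{PT2} and Viviani \cite{Viv} in the fine case, and of Fava, Pagani, and Viviani \cite{FPV2} in general, the smoothable compactified Jacobians are those defined by \textit{V-stability conditions}.

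Much less is known about the others. Pagani and Tommasi found connected non-smoothable examples, and classified the fine compactified Jacobians when the dual graph $G$ of $X$ has genus one, or when $X$ consists of two smooth components \cite{PT1,PT2}. For an arbitrary $G$, there are lower bounds for the number of irreducible components \cite{Viv,FPV2}. A single curve can have infinitely many fine compactified Jacobians up to translation, and Viviani remarks that classifying them appears hopeless \cite[after Theorem C]{Viv}.

In this paper, we classify all compactified Jacobians of every nodal curve. We start from an idea of Crepeau \cite{Cre}, who constructs V-stability conditions from \textit{localizations} of the oriented graphic matroid of $G$, or equivalently from subdivisions of a Lawrence polytope. A localization gives one sign to each signed cocycle of $G$, subject to a condition on the contractions of $G$ with three vertices. We apply this idea to arbitrarily fine edge subdivisions of $G$ at once. The result is a \textit{periodic localization} $\sigma$ (Definition \ref{def:loc}), which gives a sign to each signed cocycle together with a choice of a half-integer on each of its edges. Its periods form a subgroup $\Lambda_\sigma$ of finite index in $H=H_1(G,\Z)$. It determines a set of \textit{semistable} points of $\Z^{E(G)}$, finite modulo $\Lambda_\sigma$, and an open substack $\J(\sigma)$ of the stack of sheaves. We say that $\sigma$ is \textit{embedded} if semistable points that are congruent modulo $H$ are congruent modulo $\Lambda_\sigma$. Our first result is the classification.

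\begin{mainthm}[Theorem \ref{thm:classification}]
The map $\sigma\mapsto\J(\sigma)$ induces a bijection between the $H$-orbits of embedded periodic localizations of $G$ and the connected compactified Jacobians of $X$ of characteristic $\chi$. The compactified Jacobian $\J(\sigma)$ is fine if and only if $\sigma$ is nowhere zero.
\end{mainthm}

The proof passes through periodic zonotopal tilings of $H^1(G,\R)$. For classical compactified Jacobians, periodic decompositions go back to \cite{OS}; see also \cite{Ale}, and \cite{ABKS} for the tiling given by break divisors. The analogous question for a torus acting on a normal projective variety is the moment measure conjecture of Bia{\l}ynicki-Birula and Sommese, studied in \cite{HZ}. The stack of sheaves is in general neither normal nor of finite type, and we use toric methods only on the normalizations of its components.

The classification attaches a new invariant to a connected compactified Jacobian, the \textit{index} $r(\sigma)=[H:\Lambda_\sigma]$. Let $\kappa(G)$ be the number of spanning trees of $G$. Our second result refines Viviani's bound, which says that a fine compactified Jacobian has at least $\kappa(G)$ irreducible components.

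\begin{mainthm}[Theorems \ref{thm:components} and \ref{thm:smoothable}]
A fine compactified Jacobian $\J(\sigma)$ has exactly $r(\sigma)\kappa(G)$ irreducible components. An arbitrary compactified Jacobian is smoothable if and only if it is connected of index $1$, if and only if it extends over a single regular smoothing of $X$.
\end{mainthm}

The last equivalence is the second open question in the introduction of \cite{FPV2}; the fine case is in \cite{PT2,Viv}. Two nodes form a \textit{separating pair} if the corresponding edges form a cocycle of $G$. Our third result shows that separating pairs are the only source of connected non-smoothable examples.

\begin{mainthm}[Theorems \ref{thm:nopairs} and \ref{thm:examples}]\label{main:C}
If $X$ has no separating pair of nodes, then every connected compactified Jacobian of $X$ is defined by a V-stability condition, and so is smoothable. If $X$ has three nodes any two of which form a separating pair, then $X$ has connected fine compactified Jacobians of every index $r\geq1$.
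\end{mainthm}

Among the curves that satisfy neither hypothesis of Theorem \ref{main:C}, some have non-smoothable connected fine compactified Jacobians and some do not (Example \ref{ex:K23}). We do not know a graph-theoretic criterion that tells these two cases apart.

\section{Preliminaries}

\subsection{Graphs}
Let $G=(V,E)$ be a connected graph with a fixed orientation. Loops and multiple edges are allowed. Let $\partial:\R^E\to\R^V$ send an edge to its head minus its tail, and let $\delta$ be the transpose of $\partial$. We set
\[H=\Z^E\cap\ker\partial,\qquad N=\Z^E/\delta(\Z^V),\]
and we write $\pi:\R^E\to N_\R$ for the projection. It maps $H_\R$ isomorphically onto $N_\R$, and $[N:\pi(H)]=\kappa(G)$ by the matrix-tree theorem.

A nonempty proper subset $W\subset V$ is \textit{biconnected} if $G[W]$ and $G[W^c]$ are connected, and $\BCon(G)$ is the set of these subsets. The vector $b_W=\delta(\mathbf 1_W)\in\{0,\pm1\}^E$ is a \textit{signed cocycle}, and its support $B_W=E(W,W^c)$ is a \textit{cocycle}. A \textit{triangle} is a partition of $V$ into three biconnected sets $W_1,W_2,W_3$. Any two of these are joined by an edge, and $b_{W_1}+b_{W_2}+b_{W_3}=0$. For vectors $p,q$ whose coordinates are defined on $B_W$, we write
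\[p\leq_Wq\ \text{ if } b_W(e)(q_e-p_e)\geq0 \text{ for all } e\in B_W,\]
and $p\ll_Wq$ if all of these inequalities are strict. We use the following standard facts.
\begin{enumerate}
\item[(G1)] Every $\beta\in\ker\pi$ is a sum of at most $|E|$ positive multiples of vectors $b_W$ with $0\ll_W\beta$.
\item[(G2)] The projection $H_\R\to\R^S$ is onto if and only if the vectors $\pi(e)$, $e\in S$, are independent, if and only if $G\backslash S$ is connected. These vectors span $N_\R$ if and only if $G\backslash S$ is a forest.
\item[(G3)] The image of $H\to\Z^{B_W}$ is $\{h:\langle b_W,h\rangle=0\}$.
\end{enumerate}

\subsection{Cubical complexes}
A \textit{cube} is a product $Q=\prod_eQ_e\subset\R^E$, where each $Q_e$ is an integer or an interval $[a,a+1]$ with $a\in\Z$. Let $S(Q)$ be the set of edges for which $Q_e$ is an interval, and let $m_Q$ be the center of $Q$. Total unimodularity of $\delta$ gives one more fact.
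\begin{enumerate}
\item[(G4)] Every point of $N\cap\pi(Q)$ is the image of a vertex of $Q$.
\end{enumerate}
A \textit{complex} is a nonempty union $K$ of cubes, and its \textit{vertices} are the points of $K\cap\Z^E$. We write $T_xK$ for the tangent cone of $K$ at $x$.

A \textit{marked cocycle} is a pair $(W,c)$ with $W\in\BCon(G)$ and $c\in(\Z+\half)^{B_W}$. If $c$ has further coordinates, we ignore them. A point $x\in\Z^E$ is \textit{above} $(W,c)$ if $c\ll_Wx$, and \textit{below} $(W,c)$ if $x\ll_Wc$. Replacing $W$ by $W^c$ exchanges the two notions.

\subsection{Single-element extensions and Lawrence polytopes}
In this subsection, $G$ has at least one edge, and no loops or bridges. Three signs in $\{-,0,+\}$ are \textit{balanced} if they are all $0$, or if both $+$ and $-$ occur. A \textit{localization} is a function $\tau:\BCon(G)\to\{-,0,+\}$ that satisfies $\tau(W^c)=-\tau(W)$ and is balanced on every triangle. By Las Vergnas' rank two criterion \cite[Theorem 7.1.8]{BLSWZ}, these are the signatures of the single-element extensions of the oriented graphic matroid of $G$; this is the form in which the criterion is used in \cite{Cre}.

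The \textit{Lawrence polytope} of the cographic matroid has vertices $P_{e,i}=(i\pi(e),e)\in N_\R\times\R^E$, for $e\in E$ and $i\in\{0,1\}$. Its signed circuits are the pairs $(Z_W^+,Z_W^-)$, where
\[Z_W^+=\{P_{e,(1+b_W(e))/2}:e\in B_W\},\qquad Z_W^-=Z_{W^c}^+,\]
and $Z_W=Z_W^+\cup Z_W^-$ is the vertex set of a face. We identify the cells of a subdivision, of all dimensions, with their vertex sets.

\begin{thm}[{\cite[Lemma 4.13 and Theorem 4.14]{San}}]\label{thm:santos}
For every localization $\tau$, there is a subdivision of the Lawrence polytope whose restriction to $Z_W$ is trivial if $\tau(W)=0$, and is the triangulation with maximal cells $Z_W\backslash\{z\}$, $z\in Z_W^+$, if $\tau(W)=+$.
\end{thm}

We need this theorem in terms of cubes. The translation is the Cayley trick, which also gives the Bohne--Dress theorem \cite{HRS}. Write $(W,\half)$ for the marked cocycle with all coordinates $\half$.

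\begin{lem}\label{lem:finite}
Let $\tau$ be a localization. Let $K_\tau$ be the union of the faces of $[0,1]^E$ that have no vertex above any $(W,\half)$ with $\tau(W)=+$. Then $\pi(K_\tau)=\pi([0,1]^E)$, and every maximal cube $Q$ of $K_\tau$ satisfies the following:
\begin{enumerate}
\item $K_\tau\cap\pi^{-1}(\pi(Q))=Q$;
\item if $\tau(W)=0$ and $Q$ has a vertex above $(W,\half)$, then $Q$ has a vertex below $(W,\half)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the subdivision in Theorem \ref{thm:santos}. We claim that a nonempty set $F$ of vertices lies in a cell if and only if it contains no $Z_W^+$ with $\tau(W)=+$. Such a $Z_W^+$ lies in no cell, which gives one direction. Suppose that $F$ lies in no cell, and let $\gamma$ be the cell whose relative interior contains the barycenter of $F$. The two expressions for the barycenter give an affine dependence with positive part in $F$ and negative part in $\gamma$, which is positive on $F\backslash\gamma\neq\emptyset$. A conformal decomposition gives a circuit with $Z_W^+\subseteq F$, $Z_W^-\subseteq\gamma$, and $Z_W^+\not\subseteq\gamma$. The cell $\gamma\cap Z_W$ contains $Z_W^-$ and is not $Z_W$, so $\tau(W)=+$. This proves the claim.

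For a face $Q$ of $[0,1]^E$, set $F(Q)=\{P_{e,i}:i\in Q_e\}$. Then $Q$ has a vertex above $(W,\half)$ if and only if $Z_W^+\subseteq F(Q)$. A maximal cell meets every pair $\{P_{e,0},P_{e,1}\}$. By the claim, the maximal cells are therefore the sets $F(Q)$ with $Q$ maximal in $K_\tau$. For $p\in[0,1]^E$, the point
\[\hat p=\frac1{|E|}\sum_e\big((1-p_e)P_{e,0}+p_eP_{e,1}\big)\]
lies in $\conv F(Q)$ if and only if $\pi(p)\in\pi(Q)$. The cells cover the polytope, so $\pi(K_\tau)=\pi([0,1]^E)$. If $p$ lies in a maximal cube $Q'$ and $\pi(p)\in\pi(Q)$, then $\hat p$ lies in the face of $\conv F(Q')$ with vertex set $F(Q)\cap F(Q')$. The displayed sum is then supported on this face, so $p\in Q$. In (2), the cell $F(Q)\cap Z_W$ of the trivial subdivision of $Z_W$ contains $Z_W^+$, so it equals $Z_W$.
\end{proof}

\section{Compactified Jacobians and stability conditions}

Let $X$ be a connected projective nodal curve over an algebraically closed field $k$, with dual graph $G$ and normalization $\nu:\tilde X=\bigsqcup_v\tilde X_v\to X$. Fix $\chi\in\Z$, and let $\TF$ be the stack of rank one torsion-free sheaves on $X$ of Euler characteristic $\chi$. This section collects known results in the notation of cubes.

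\subsection{Types of sheaves}
For $I\in\TF(k)$, let $S(I)\subseteq E$ be the set of nodes where $I$ is not free. The sheaf $I$ is simple if and only if $G\backslash S(I)$ is connected. Let $\tilde I_v$ be the pullback of $I$ to $\tilde X_v$ modulo torsion, and define $\mu(I)\in\R^V$ by
\[\mu(I)_v=\chi(\tilde I_v)-\half\operatorname{val}_{G\backslash S(I)}(v),\]
where a loop counts twice in the valence. The coordinates of $\mu(I)$ add up to $\chi$. Fix a line bundle in $\TF$, and call its vector $\mu^0$. We say that a cube $Q$ is a \textit{type} of $I$ if
\[S(I)=S(Q)\quad\text{and}\quad\mu(I)=\mu^0+\partial m_Q.\]
Since $\partial(\Z^E)$ consists of all integer vectors with sum zero, the types of $I$ form exactly one $H$-orbit of cubes.

The sheaves of type $Q$ form an orbit $O_Q$ of the generalized Jacobian of $X$, and the closure of $O_Q$ is the union of the $O_{Q'}$ with $Q'\supseteq Q$. This is the usual poset of orbits \cite{Viv,FPV2}. The open unions of orbits are therefore the substacks
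\[\J(K)=\bigcup_{Q\subseteq K}O_Q,\]
where $K$ is an $H$-invariant complex, and $\J(K)$ is connected if and only if $K/H$ is connected. Every compactified Jacobian is a union of orbits \cite[Section 4]{FPV2}. It is also quasi-compact, so it equals $\J(K)$ for a unique $H$-invariant complex $K$ with $K/H$ compact.

For a marked cocycle, define the integer $t_W(c)=\sum_{v\in W}\mu^0_v+\langle b_W,c\rangle$. Let $I_W$ be the restriction of $I$ to the subcurve given by $W$, modulo torsion. If $I$ has type $Q$, then
\begin{equation}\label{eq:chi}
\chi(I_W)=\sum_{v\in W}\mu(I)_v+\half|B_W\backslash S(I)|=\min_{x\in Q\cap\Z^E}t_W(x+\half b_W).
\end{equation}

\subsection{V-stability conditions}
\begin{definition}[\cite{FPV1,FPV2}]\label{def:V}
A \textit{V-stability condition} is a function $\s:\BCon(G)\to\Z$ such that:
\begin{enumerate}
\item $\epsilon_W=\s_W+\s_{W^c}-\chi$ is $0$ or $1$ for every $W$;
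\item for every triangle, the numbers $a=\sum_i\s_{W_i}-\chi$ and $\epsilon=\sum_i\epsilon_{W_i}$ satisfy either $a=\epsilon=0$ or $0<a<\epsilon$.
\end{enumerate}
Let $\J(\s)\subset\TF$ consist of the sheaves with $\chi(I_W)\geq\s_W$ for all $W$.
\end{definition}

If the coordinates of $\phi\in\R^V$ add up to $\chi$, then $\s_W=\lceil\sum_{v\in W}\phi_v\rceil$ is a V-stability condition, called \textit{classical}. Let $\mathcal X\to\Delta$ be a smoothing of $X$ over a discrete valuation ring with residue field $k$; it is \textit{regular} if $\mathcal X$ is. A compactified Jacobian \textit{extends} over $\mathcal X$ if its union with the stack of line bundles of characteristic $\chi$ on the generic fiber has a good moduli space that is proper over $\Delta$. It is \textit{smoothable} if it extends over every smoothing.

\begin{thm}[{\cite[Theorem A]{FPV1}, \cite[Theorem A]{FPV2}}]\label{thm:FPV}
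For every V-stability condition $\s$, the stack $\J(\s)$ is a smoothable compactified Jacobian.
\end{thm}

\subsection{Good moduli spaces}
Let $q:\mathcal Y\to Y$ be a good moduli space, with $\mathcal Y$ and $Y$ of finite type over $k$. We use the following results from \cite[Lemma 4.14, Theorem 4.16, Proposition 7.9]{Alp}.
\begin{enumerate}
\item[(A1)] The map $q$ is surjective and universally closed, and disjoint closed substacks have disjoint images. Two $k$-points have the same image if and only if their closures meet.
\item[(A2)] A stack that is finite over $\mathcal Y$ has a good moduli space that is finite over $Y$.
\item[(A3)] An open substack is \textit{saturated} if it is the preimage of an open subspace, which is then its good moduli space. Good moduli spaces of open substacks $\mathcal U_i$ of a stack glue to one of $\bigcup_i\mathcal U_i$ if each $\mathcal U_i\cap\mathcal U_j$ is saturated in $\mathcal U_i$.
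\end{enumerate}
By (A1), an open substack is saturated if it is closed under specialization of $k$-points.

\section{Tilings and periodic localizations}

\subsection{Tilings}
Throughout this subsection, $K$ is a complex that lies within a bounded distance of $H_\R$. In particular, $\pi|_K$ is proper.

\begin{definition}
The complex $K$ is a \textit{tiling} if
\begin{enumerate}
\item[(T1)] $\pi(K)=N_\R$, and
\item[(T2)] $K\cap\pi^{-1}(\pi(Q))=Q$ for every maximal cube $Q$ of $K$.
\end{enumerate}
A tiling is \textit{periodic} if its stabilizer in $H$ has finite index.
\end{definition}

In a tiling, the full-dimensional zonotopes $\pi(Q)$ cover $N_\R$, so (T2) shows that $\pi(Q)$ is full-dimensional for every maximal $Q$. We also consider local versions of the two conditions, for all vertices $x$ and all maximal cubes $Q\ni x$:
\begin{enumerate}
\item[(L1)] $\pi(T_xK)=N_\R$;
\item[(L2)] $T_xK\cap\pi^{-1}(\pi(T_xQ))=T_xQ$.
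\end{enumerate}
A \textit{rescaling} is a map $f=(f_e):\R^E\to\R^E$, where each $f_e$ is an increasing homeomorphism of $\R$ with $f_e(t)-t$ bounded. It sends cubes to boxes and does not change their tangent cones.

\begin{lem}\label{lem:local-global}
The complex $K$ is a tiling if and only if it is connected and satisfies (L1) and (L2). In this case,
\[f(K)\cap\pi^{-1}(\pi(f(Q)))=f(Q)\]
for every rescaling $f$ and every maximal cube $Q$.
\end{lem}
\begin{proof}
Let $K$ be a tiling. Applying (T2) near $x$ gives (L2). The zonotopes $\pi(Q)$ that contain $\pi(x)$, with $Q$ maximal, cover a neighborhood of $\pi(x)$, and these $Q$ contain $x$ by (T2). This gives (L1). The map $\pi|_K$ is proper and surjective with convex fibers, so $K$ is connected.

For the converse, fix a rescaling $f$. By a \textit{box} we mean the image under $f$ of a maximal cube. If two boxes $R$ and $R'$ meet, then they have a common vertex, and (L2) at this vertex gives
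\begin{equation}\label{eq:boxes}
R'\cap\pi^{-1}(\pi(R))\subseteq R.
\end{equation}

Next, we show that the images of the boxes through a point $p\in f(K)$ cover a neighborhood of $\pi(p)$. Let $x$ be a vertex of the smallest cube containing $f^{-1}(p)$, and put $w=p-f(x)\in T_xK$. By (L1), the cones $\pi(T_xQ)$ that contain $\pi(w)$, with $Q$ maximal, cover a neighborhood of $\pi(w)$. For such a $Q$, we have $w\in T_xQ$ by (L2). Therefore $p\in f(Q)$ and $T_pf(Q)=T_xQ+\R w$. The images of these tangent cones cover $N_\R$, as required.

By \eqref{eq:boxes}, for each $y\in N_\R$, the nonempty sets $R\cap\pi^{-1}(y)$ are equal or disjoint. Call them \textit{slices}, and let $\bar K$ be the space obtained from $f(K)$ by collapsing each slice to a point. Let $\Phi_1,\dots,\Phi_n$ be the slices over $y$, and let $K_i$ be the union of the boxes containing $\Phi_i$. By properness and the previous paragraph, $y$ has an open neighborhood $U$ such that $f(K)\cap\pi^{-1}(U)$ is the disjoint union of the sets $K_i\cap\pi^{-1}(U)$, each of which maps onto $U$. Any two boxes of $K_i$ meet, so each fiber of $K_i\cap\pi^{-1}(U)\to U$ is a single slice by \eqref{eq:boxes}.

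Thus $\bar K\to N_\R$ is a covering map. Since $\bar K$ is connected, there is exactly one slice over each point. This proves the displayed equation, and taking $f$ to be the identity gives (T1) and (T2).
\end{proof}

The freedom to rescale gives the following separation property.

\begin{lem}\label{lem:separation}
Let $K$ be a tiling, let $p\in K$, and let $x$ be a vertex of $K$ with $p\ll_Wx$. Then some cube of $K$ contains both $p$ and a vertex that agrees with $x$ on $B_W$. In particular, $p+\varepsilon b_W\in K$ for small $\varepsilon>0$. If $p$ is a vertex, then $p+b_W$ is a vertex of $K$ that agrees with $x$ on $B_W$.
\end{lem}
\begin{proof}
Among the vertices of $K$ with the given coordinates on $B_W$, choose $x$ so that $\|x-p\|_1$ is minimal. For $t>0$, define a rescaling $f$ as follows. If $p_e\neq x_e$, then $f_e$ maps the interval between $p_e$ and $x_e$ linearly to an interval of length $1$ when $e\in B_W$, and of length $t$ when $e\notin B_W$. Everywhere else, $f_e$ has slope $1$. Then $f(x)-f(p)=b_W+O(t)$, so
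\[\pi(f(x))-\pi(f(p))=O(t).\]

Suppose that an edge of $K$ leaves $x$ in a direction $e\notin B_W$ and points towards $p$. By minimality, $|x_e-p_e|<1$, so its image under $f$ has length at least $1-|x_e-p_e|$. The lengths of the images of the other edges at $x$ do not depend on $t$. By (L1), the sets $\pi(f(Q))$, for maximal $Q\ni x$, therefore cover a ball around $\pi(f(x))$ whose radius does not depend on $t$. For small $t$, one of these sets contains $\pi(f(p))$, and then $p\in Q$ by Lemma \ref{lem:local-global}. The remaining statements hold because $Q$ is a product of points and unit intervals.
\end{proof}

\begin{lem}\label{lem:prescribe}
Let $K$ be a tiling.
\begin{enumerate}
\item If $G\backslash S$ is connected and $c\in(\Z+\half)^S$, then $K$ has a cube $Q$ with $Q_e=[c_e-\half,c_e+\half]$ for all $e\in S$.
\item For every marked cocycle, $K$ has a vertex above it or a vertex below it.
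\end{enumerate}
\end{lem}
\begin{proof}
The fibers of a linear map on a polytope vary continuously. By (T1) and (T2), the point of least norm in $K\cap\pi^{-1}(y)$ therefore defines a continuous section $s:N_\R\to K$. The difference $s(\pi(h))-h$ is bounded on $H_\R$. By (G2), some subspace of $H_\R$ projects isomorphically onto $\R^S$. On this subspace, $h\mapsto s(\pi(h))|_S$ is at bounded distance from a linear isomorphism, so it is onto by Brouwer's fixed point theorem. This proves (1).

For (2), apply (1) to $S=B_W\backslash\{e_0\}$, where $e_0\in B_W$. Choose any vertex of $Q$, and then change its coordinates in $S$ so that $b_W(e)(x_e-c_e)$ has the same sign for all $e\in B_W$.
\end{proof}

\subsection{Periodic localizations}
We order the signs by $-<0<+$. The group $\Z^E$ acts on marked cocycles by translating $c$.

\begin{definition}\label{def:loc}
A \textit{periodic localization} of $G$ is a function $\sigma$ from the marked cocycles to $\{-,0,+\}$ with the following properties.
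\begin{enumerate}
\item[(P1)] $\sigma(W^c,c)=-\sigma(W,c)$.
\item[(P2)] If $c\leq_Wc'$ and $c\neq c'$, then $\sigma(W,c)=-$ or $\sigma(W,c')=+$.
\item[(P3)] For every triangle and every $c\in(\Z+\half)^E$, the signs $\sigma(W_i,c)$ are balanced.
\item[(P4)] Each $\sigma(W,\cdot)$ takes the value $+$, and the stabilizer $\Lambda_\sigma$ of $\sigma$ in $H$ has finite index.
\end{enumerate}
A point $x\in\Z^E$ is \textit{semistable} if it is not above any $(W,c)$ with $\sigma(W,c)=+$. Let $K_\sigma$ be the union of the cubes all of whose vertices are semistable.
\end{definition}

By (P2), the function $\sigma(W,\cdot)$ is weakly increasing for $\leq_W$. Together with (P1), this shows that
\begin{equation}\label{eq:ss}
x\text{ is semistable}\iff\sigma(W,x-\half b_W)\leq0\text{ for all }W\iff\sigma(W,x+\half b_W)\geq0\text{ for all }W.
\end{equation}

\begin{proposition}\label{prop:loc-to-tiling}
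Let $\sigma$ be a periodic localization. Then $K_\sigma$ is a periodic tiling, and $\sigma(W,c)\geq0$ if and only if $K_\sigma$ has a vertex below $(W,c)$.
\end{proposition}
\begin{proof}
If $e$ is a bridge, then $\pi(e)=0$ and $\{e\}$ is the only cocycle containing $e$. By \eqref{eq:ss}, $K_\sigma$ is the product of the corresponding complex for $G/e$ with a point or a unit interval, and the last assertion is immediate for this cocycle. We may therefore assume that $G$ has no bridges, and that $E\neq\emptyset$.

For $M\geq1$, let $G_M$ be obtained by subdividing each edge $e$ into $2M$ edges $(e,a)$, where $a\in\Z+\half$ and $|a|<M$, all oriented like $e$. The graphs $G$ and $G_M$ have the same lattice $N$, with $\pi(e,a)=\pi(e)$. The signed cocycles of $G_M$ are of two kinds, and we give them signs as follows:
\[\tau\big((e,a')-(e,a)\big)=\sign(a'-a),\qquad\tau\Big(\sum_{e\in B_W}b_W(e)\,(e,c_e)\Big)=\sigma(W,c).\]

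We check that $\tau$ is a localization. If each part of a triangle of $G_M$ contains a vertex of $G$, then each edge of $G$ is cut at most once. The triangle then comes from a triangle of $G$, and its signs are balanced by (P3). Otherwise, one part is the path between two edges $(e,a)$ and $(e,a')$. Up to sign, the other two cocycles are obtained from each other by replacing $(e,a)$ with $(e,a')$. If they are of the first kind, we have the signs of three numbers with sum zero. If they are of the second kind, the condition is exactly (P2).

Now apply Lemma \ref{lem:finite} to $\tau$. The cocycles of the first kind force every vertex of $K_\tau$ to be the indicator vector of $\{(e,a):a<x_e\}$ for some integer point $x\in[-M,M]^E$. In this way $K_\tau$ becomes a complex $K_M\subseteq[-M,M]^E$, and $\pi$ changes only by a translation. So $K_M$ satisfies (T2), and $\pi(K_M)=\pi([-M,M]^E)$. A cube in $[-M,M]^E$ belongs to $K_M$ if and only if it has no vertex above any $(W,c)$ with $\sigma(W,c)=+$ and all $|c_e|<M$. By \eqref{eq:ss}, $K_M$ and $K_\sigma$ have the same cubes in $(-M,M)^E$.

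Let $U\subset N_\R$ be bounded. We claim that the vertices $x$ of $K_\sigma$ or $K_M$ with $\pi(x)\in U$ are bounded independently of $M$. By (P2) and (P4), there is an $A>0$ such that $\sigma(W,c)=+$ whenever $b_W(e)c_e\geq A$ for all $e\in B_W$. Write $x=h+\beta$ with $h\in H_\R$ and $\beta\in\ker\pi$, so that $h$ is bounded in terms of $U$. If $\beta$ is large enough, then (G1) gives a $W$ with $b_W(e)x_e\geq A+1$ for all $e\in B_W$. Put $c=x-\half b_W$. Then $x$ is above $(W,c)$, $\sigma(W,c)=+$, and $|c_e|<|x_e|$ on $B_W$. This is a contradiction, which proves the claim.

It follows that $K_M$ and $K_\sigma$ agree over any given bounded set once $M$ is large. Hence $K_\sigma$ satisfies (T1) and (T2). It is $\Lambda_\sigma$-invariant and bounded over a fundamental domain of $\pi(\Lambda_\sigma)$, so it lies within a bounded distance of $H_\R$. Thus $K_\sigma$ is a periodic tiling.

If a semistable point is below $(W,c)$, then $\sigma(W^c,c)\neq+$, so $\sigma(W,c)\geq0$. Conversely, let $\sigma(W,c)\geq0$. By Lemma \ref{lem:prescribe}(2), we may assume that a vertex $x$ of $K_\sigma$ is above $(W,c)$, and then $\sigma(W,c)=0$. A maximal cube of $K_\sigma$ through $x$ is maximal in $K_M$ for large $M$, so it has a vertex below $(W,c)$ by Lemma \ref{lem:finite}(2).
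\end{proof}

\begin{thm}\label{thm:bijection}
The map $\sigma\mapsto K_\sigma$ is an $H$-equivariant bijection between the periodic localizations of $G$ and the periodic tilings.
\end{thm}
\begin{proof}
The map is equivariant, and it is injective by Proposition \ref{prop:loc-to-tiling}. Let $K$ be a periodic tiling. By Lemma \ref{lem:prescribe}(2), there is a unique $\sigma$ such that $\sigma(W,c)\geq0$ exactly when $K$ has a vertex below $(W,c)$, and $\sigma(W,c)\leq0$ exactly when $K$ has a vertex above $(W,c)$. Property (P1) is clear. Property (P4) holds because $K$ is periodic and $\langle b_W,\cdot\rangle$ is bounded on $K$. If $c\leq_Wc'$, and there are vertices $p$ below $(W,c)$ and $x$ above $(W,c')$, then $x=p+b_W$ on $B_W$ by Lemma \ref{lem:separation}. This forces $c=c'$ and proves (P2). The same lemma, applied to $W^c$, shows the following:
\begin{equation}\label{eq:move}
\text{if $\sigma(W,c)\geq0$ and $x\in K$ is above $(W,c)$, then $x-b_W\in K$ is below $(W,c)$.}
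\end{equation}

Suppose that (P3) fails. After relabeling, and replacing $K$ by $-K$ if necessary, we have $\sigma(W_1,c)=+$ and $\sigma(W_2,c),\sigma(W_3,c)\geq0$. Reversing an edge only changes the sign of a coordinate, so we may assume that the edges of $E_{ij}=E(W_i,W_j)$ point from $W_i$ to $W_j$ for $ij=12,23,31$. Say that $x$ is \textit{high} on $E_{ij}$ if $x_e>c_e$ for all $e\in E_{ij}$, and \textit{low} if $x_e<c_e$ for all $e\in E_{ij}$. Then $x$ is above $(W_j,c)$ if and only if it is high on the edges entering $W_j$ and low on the edges leaving $W_j$.

Apply Lemma \ref{lem:prescribe}(1) to the set obtained from $E_{12}\cup E_{23}\cup E_{31}$ by removing one edge of $E_{12}$ and one edge of $E_{31}$. We get a vertex $x$ that is high or low on each of $E_{12}$ and $E_{31}$, and we are free to make it high or low on $E_{23}$. If $x$ is low on $E_{12}$, make it high on $E_{23}$. If $x$ is high on $E_{12}$, make it low on $E_{23}$, and replace it by $x-b_{W_2}$ using \eqref{eq:move}. In both cases, $x$ is now low on $E_{12}$ and high on $E_{23}$. If $x$ is low on $E_{31}$, replace it by $x-b_{W_3}$ using \eqref{eq:move}. We end with a vertex of $K$ that is high on $E_{31}$ and low on $E_{12}$, which contradicts $\sigma(W_1,c)=+$.

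So $\sigma$ is a periodic localization, and $K\subseteq K_\sigma$ by construction. Let $z\in K_\sigma$, and let $p$ be the point of $K\cap\pi^{-1}(\pi(z))$ closest to $z$. If $p\neq z$, then $p\ll_Wz$ for some $W$ by (G1). A cube of $K_\sigma$ through $z$ has a vertex $x$ with $z\leq_Wx$. Since $\sigma(W,x-\half b_W)\leq0$, the tiling $K$ has a vertex $x'$ with $x\leq_Wx'$. Then $p\ll_Wx'$, so $p+\varepsilon b_W\in K$ by Lemma \ref{lem:separation}. This point is in the same fiber and is closer to $z$, a contradiction. Therefore $K=K_\sigma$.
\end{proof}

\section{Periodic localizations and compactified Jacobians}

\subsection{Compactified Jacobians and tilings}
We study each irreducible component of $\TF$ through presentations of sheaves, as introduced by Oda and Seshadri \cite{OS}. For $x\in\Z^E$, let $\Pc_x$ be the stack whose objects consist of
\begin{itemize}
\item a line bundle $L$ on $\tilde X$ with the multidegree of a line bundle of type $x$, and
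\item for each $e\in E$, a rank one quotient $\ell_e$ of $L_{p_e}\oplus L_{q_e}$, where $p_e,q_e\in\tilde X$ are the points over the node $e$.
\end{itemize}
Taking the kernel of $\nu_*L\to\bigoplus_e\ell_e$ defines a morphism $\rho_x:\Pc_x\to\TF$.

A Poincar\'e bundle identifies $\Pc_x$ with $[P/T]$. Here $P$ is a Zariski locally trivial $(\mathbb P^1)^E$-bundle with structure group $\Gm^E$ over a component of $\Pic(\tilde X)$, and $T=\Gm^V$ acts on the fibers through $\delta$. The kernel fails to be free at $e$ exactly when $\ell_e$ is one of the two summands, and these two choices change $\mu$ by $\pm\half\partial e$. We may therefore choose coordinates so that the cones of the fan of $(\mathbb P^1)^E$ are the cones $T_xQ$ for $Q\ni x$, and $\rho_x$ maps the stratum of $T_xQ$ onto $O_Q$.

\begin{lem}\label{lem:presentation}
The morphism $\rho_x$ is finite.
\end{lem}
\begin{proof}
It is of finite type, and it is representable because an automorphism of $L$ is determined by its restriction to the kernel. A presentation of $I$ is determined by the choice of a branch at each node of $S(I)$, so the fibers are finite.

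We check the valuative criterion. Let $\mathcal I$ be a family of sheaves over a discrete valuation ring $R$, with a presentation of its generic fiber. The line bundle of the presentation and the restriction of $\mathcal I$ to the smooth locus glue to a line bundle on the complement of finitely many closed points of the regular surface $\tilde X_R$. It extends uniquely to a line bundle $\mathcal L$, and we obtain a map $\mathcal I\to\nu_*\mathcal L$. This map is injective on the closed fiber, since it is generically so and the closed fiber of $\mathcal I$ is torsion-free. Its cokernel is thus flat over $R$, and so embeds in its generic fiber $\bigoplus_e\ell_e$. It is therefore a sum of free rank one quotients of the modules $\mathcal L_{p_e}\oplus\mathcal L_{q_e}$. This is the unique extension of the presentation.
\end{proof}

\begin{lem}\label{lem:specialization}
Let $I$ have type $C$, and let $I'$ be a $k$-point in the closure of $I$. Then $I'$ has a type $C'\supseteq C$ with $\pi(\relint C)\subseteq\pi(\relint C')$.
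\end{lem}
\begin{proof}
Let $x$ be a vertex of $C$, and lift $I$ to a point $z\in P$ in the stratum of $T_xC$. By Lemma \ref{lem:presentation}, $I'$ is the image of a $T$-orbit in the closure of $Tz$. Such an orbit is reached from $z$ by a one-parameter subgroup $a\in\Z^V$. If its stratum is that of $T_xC'$, then $p+\varepsilon\delta a\in\relint C'$ for each $p\in\relint C$ and small $\varepsilon>0$.
\end{proof}

The toric steps in the next proof are instances of the criterion of \'Swi\k{e}cicka \cite{Swi} for quotients by subtori.

\begin{proposition}\label{prop:gms}
Let $K$ be an $H$-invariant complex with $K/H$ compact. Then $\J(K)$ is a compactified Jacobian if and only if $K$ satisfies (L1) and (L2).
\end{proposition}
\begin{proof}
For a vertex $x$ of $K$, let $Y\subseteq(\mathbb P^1)^E$ be the open toric subvariety whose fan has support $T_xK$. For a maximal cube $Q\ni x$, let $Y_Q$ be the affine chart of $T_xQ$. The stack $\rho_x^{-1}(\J(K))$ is a Zariski locally trivial bundle over a component of $\Pic(\tilde X)$, with fiber $[Y/T]$.

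First, assume that $\J(K)$ has a proper good moduli space. By Lemma \ref{lem:presentation} and (A2), so does $[Y/T]$. Let $q:Y\to\bar Y$ be the quotient map. Let $v\in\Z^E$, and consider the point $t^v\in Y(k((t)))$. Since $[Y/T]$ is universally closed, a $T$-translate of this point has a limit in $Y$ after an extension of discrete valuation rings. Thus $mv+\delta a\in T_xK$ for some $m>0$ and $a\in\Z^V$. So the closed cone $\pi(T_xK)$ contains $N$, which gives (L1).

The set $Z=q^{-1}(q(Y\backslash Y_Q))$ is closed and $\Gm^E$-invariant. The closed $\Gm^E$-orbit of $Y_Q$ is closed in $Y$, since $Q$ is maximal, so $Z$ is disjoint from it by (A1). Hence $Z\cap Y_Q=\emptyset$. Now let $v\in T_xQ$ and $v'\in T_xK$ be integer vectors with $\pi(v)=\pi(v')$. Then $q(t^v)=q(t^{v'})$. Since $\bar Y$ is separated, the limits of $t^v$ and $t^{v'}$ have the same image. The first limit is in $Y_Q$, so the second is too, and $v'\in T_xQ$. All the cones involved are rational, so (L2) follows.

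Conversely, assume (L1) and (L2). By Lemma \ref{lem:local-global}, every connected component of $K$ is a tiling. For a maximal cube $Q$, put $\mathcal U_Q=\J(Q+H)$. Lemma \ref{lem:specialization} and (T2) show that
\begin{equation}\label{eq:saturated}
\mathcal U_Q\text{ is closed under specialization of $k$-points in }\J(K).
\end{equation}

We show that $\mathcal U_Q$ has a good moduli space. Let $\J(K')$ be the classical compactified Jacobian of $\phi=\mu^0+\partial m_Q$. By \eqref{eq:chi}, a cube lies in $K'$ if and only if all of its vertices $y$ satisfy
\[\langle b_W,y-m_Q\rangle\geq-\half|B_W|\quad\text{for all }W.\]
Thus $Q\subseteq K'$. Since $\pi(Q)$ is full-dimensional, $G\backslash S(Q)$ is a forest. For every $e\notin S(Q)$, there is therefore a cocycle with $B_W\backslash S(Q)=\{e\}$. The cube $Q-b_W(e)e$ has a vertex $y$ with $\langle b_W,y-m_Q\rangle=-\half|B_W|-\half$, and the same holds for $W^c$. So $Q$ is maximal in $K'$. By Theorem \ref{thm:FPV} and the first half of the proof, \eqref{eq:saturated} applies to $K'$. Hence $\mathcal U_Q$ is saturated in $\J(K')$ and has a good moduli space.

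By \eqref{eq:saturated}, each $\mathcal U_Q\cap\mathcal U_{Q'}$ is saturated in $\mathcal U_Q$. By (A3), $\J(K)$ has a good moduli space $J$ of finite type. It remains to show that $J$ is proper.

Fix $x$. The quotient of $Y_Q$ by $T$ is the affine toric variety of the cone $\pi(T_xQ)$ modulo its lineality space. By (L2), the preimage of $\pi(T_xQ)\cap\pi(T_xQ')$ in either $T_xQ$ or $T_xQ'$ is the face $T_x(Q\cap Q')$. This intersection is therefore a face of both cones. So the cones $\pi(T_xQ)$ have a common lineality space and form a fan modulo that space, and the affine quotients glue to a good quotient $\bar Y$ of $Y$. The fan is complete by (L1). The good moduli space $J_x$ of $\rho_x^{-1}(\J(K))$ is a $\bar Y$-bundle over a component of $\Pic(\tilde X)$, so it is proper. By (A2), the maps $J_x\to J$ are finite. Finitely many of them cover $J$, so $J$ is separated and proper.
\end{proof}

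\begin{definition}
A periodic localization $\sigma$ is \textit{embedded} if $x-y\in\Lambda_\sigma$ whenever $x$ and $y$ are semistable and $x-y\in H$. We then set $\J(\sigma)=\J(K_\sigma+H)$, and we call $r(\sigma)=[H:\Lambda_\sigma]$ its \textit{index}.
\end{definition}

A sheaf lies in $\J(\sigma)$ if and only if it has a type all of whose vertices are semistable. There are finitely many semistable points modulo $\Lambda_\sigma$, and $\sigma$ is embedded exactly when $\partial$ is injective on this finite set.

\begin{thm}\label{thm:classification}
The map $\sigma\mapsto\J(\sigma)$ induces a bijection between the $H$-orbits of embedded periodic localizations of $G$ and the connected compactified Jacobians of $X$ of characteristic $\chi$. The compactified Jacobian $\J(\sigma)$ is fine if and only if $\sigma$ is nowhere zero. Every compactified Jacobian is a finite disjoint union of connected ones.
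\end{thm}
\begin{proof}
If $\sigma$ is embedded, then $K_\sigma+H$ is a disjoint union of $r(\sigma)$ translates of the tiling $K_\sigma$. By Lemma \ref{lem:local-global}, these are its connected components, and it satisfies (L1) and (L2). By Proposition \ref{prop:gms}, $\J(\sigma)$ is a connected compactified Jacobian. It determines the $H$-orbit of $K_\sigma$, and so that of $\sigma$.

Now let $\J(K)$ be any compactified Jacobian. By Proposition \ref{prop:gms} and Lemma \ref{lem:local-global}, each component of $K$ is a tiling. Each component meets the compact set $K\cap\pi^{-1}(0)$, so there are finitely many. Since $H$ permutes them, they are periodic. By Theorem \ref{thm:bijection}, each has the form $K_\sigma$, with stabilizer $\Lambda_\sigma$. Distinct components are disjoint, so $\sigma$ is embedded. The connected components of $\J(K)$ are then the stacks $\J(\sigma)$.

If $\sigma(W,c)=0$, then $K_\sigma$ has vertices above and below $(W,c)$. By Lemma \ref{lem:separation}, it has a cube with $S(Q)\supseteq B_W$, and sheaves of this type are not simple. Conversely, if $Q\subseteq K_\sigma$ and $G\backslash S(Q)$ is disconnected, then $S(Q)$ contains a cocycle $B_W$, and $\sigma(W,m_Q)=0$.
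\end{proof}

Tensoring with a line bundle of multidegree $\partial z$ translates all types by $z$. The connected compactified Jacobians up to translation therefore correspond to the $\Z^E$-orbits of embedded periodic localizations.

\subsection{The index and smoothability}

\begin{thm}\label{thm:components}
Let $\sigma$ be embedded and nowhere zero. Then $\J(\sigma)$ has $r(\sigma)\kappa(G)$ irreducible components.
\end{thm}
\begin{proof}
The components correspond to the vertices of $K_\sigma+H$ modulo $H$, and so to the vertices of $K_\sigma$ modulo $\Lambda_\sigma$. Since $\J(\sigma)$ is fine, $\pi$ is injective on each cube of $K_\sigma$ by (G2), and hence on $K_\sigma$ by (T2). By (T1) and (G4), it maps the vertices of $K_\sigma$ bijectively onto $N$. The number of components is thus $[N:\pi(\Lambda_\sigma)]=r(\sigma)\kappa(G)$.
\end{proof}

The equivalence of (2) and (3) below is \cite[Theorem A]{FPV2}.

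\begin{thm}\label{thm:smoothable}
For a compactified Jacobian $\J$, the following are equivalent:
\begin{enumerate}
\item $\J=\J(\sigma)$ for some $\sigma$ with $r(\sigma)=1$;
\item $\J=\J(\s)$ for some V-stability condition $\s$;
\item $\J$ is smoothable;
\item $\J$ extends over some regular smoothing of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
By (G3), a sign function $\sigma$ is $H$-invariant if and only if $\sigma(W,c)$ depends only on $W$ and $t_W(c)$. Note that $t_W(c)+t_{W^c}(c)=\chi$. The $H$-invariant functions satisfying (P1), (P2), and (P4) therefore correspond to the functions $\s$ satisfying Definition \ref{def:V}(1), by the rule
\[\sigma(W,c)\geq0\iff t_W(c)\geq\s_W.\]
The value $0$ occurs exactly when $\epsilon_W=0$ and $t_W(c)=\s_W$.

For a triangle, the numbers $t_{W_i}(c)$ range over all triples of integers with sum $\chi$. The three signs can be nonnegative and not all zero exactly when $a<0$ or $a=0<\epsilon$. Passing to complements, they can be nonpositive and not all zero exactly when $\epsilon-a<0$ or $\epsilon-a=0<\epsilon$. So (P3) is equivalent to Definition \ref{def:V}(2). An $H$-invariant $\sigma$ is embedded, and $\J(\sigma)=\J(\s)$ by \eqref{eq:chi} and \eqref{eq:ss}. This proves that (1) and (2) are equivalent. Theorem \ref{thm:FPV} shows that (2) implies (3), and (3) implies (4) since regular smoothings exist.

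Assume that $\J=\J(K)$ extends over a regular smoothing $\mathcal X$. Good moduli spaces commute with base change, so we may assume that the base is complete. To prove (1), we must show that $K$ is connected. Suppose that it has two components $K_0$ and $K_1$; both are tilings. Choose a maximal cube $Q$ of $K_0$ and a vertex $x$ of $Q$ such that $\pi(x)$ is a vertex of $\pi(Q)$. By (T1) and (G4), $K_1$ has a vertex $y=x+\delta u$ with $u\in\Z^V$.

Lift a line bundle of type $x$ to a line bundle $\mathcal L$ on $\mathcal X$. If $X_v$ denotes the component of $X$ given by $v$, then the closed fiber of $\mathcal L(-\sum_vu_vX_v)$ has type $y$. The two families agree generically, so their closed fibers have the same image in the separated good moduli space. By (A1), they have a common specialization $I$ in $\J$.

By Lemma \ref{lem:specialization}, $I$ has types $C\ni x$ and $C'\ni y$ with $\pi(x)\in\pi(\relint C)$. Here $C\subseteq K_0$, $C'\subseteq K_1$, and $C'=C+h$ for some $h\in H$. By (T2), we have $C\subseteq Q$. Since $\pi(x)$ is a vertex of $\pi(Q)$, the set $\pi(C)$ is the single point $\pi(x)$. Then $\pi(C')$ is the single point $\pi(x)+\pi(h)$, and it contains $\pi(y)=\pi(x)$. So $h=0$, which contradicts $K_0\cap K_1=\emptyset$.
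\end{proof}

\subsection{Separating pairs and non-smoothable compactified Jacobians}
Call a cycle $C$ of $G$ \textit{non-separating} if $G\backslash E(C)$ is connected, and let $h_C\in H$ be its class for either orientation. The next lemma is an edge version of Tutte's theorem on peripheral cycles \cite{Tut}. We include the usual argument, since we need the statement over $\Z$.

\begin{lem}\label{lem:tutte}
If $G$ has no cocycle with two edges, then $H$ is generated by the classes of the non-separating cycles.
\end{lem}
\begin{proof}
Fix $v_0\in V$. For a cycle $C$, let $A(C)$ be the vertex set of the component of $G\backslash E(C)$ containing $v_0$. We show that $h_C$ is an integer combination of non-separating cycles by induction on $|V\backslash A(C)|$. If $A(C)=V$, then $C$ is non-separating.

Suppose that $A(C)\neq V$. Every component of $G\backslash E(C)$ meets $C$, so $C$ has vertices both inside and outside of $A(C)$. Deleting those inside cuts $C$ into paths, which we call segments. Suppose that no component of $G\backslash E(C)$ meets two segments. Then a segment, together with the components that meet it, is joined to the rest of $G$ by exactly two edges of $C$. These edges are not bridges, so they form a cocycle, a contradiction.

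Hence there is a path in $G\backslash E(C)$ that avoids $A(C)$, joins two different segments, and has no interior vertex on $C$. Its ends divide $C$ into two arcs, each with a vertex of $A(C)$ in its interior. Closing up the arcs with the path gives cycles $C_1$ and $C_2$ with $h_C=\pm h_{C_1}\pm h_{C_2}$. The set $A(C_i)$ contains $A(C)$ and also the arc that $C_i$ does not use, so it is strictly larger than $A(C)$. The claim follows by induction.
\end{proof}

\begin{thm}\label{thm:nopairs}
If $\sigma$ is embedded, then $\Lambda_\sigma$ contains the class of every non-separating cycle. In particular, if $X$ has no separating pair of nodes, then every connected compactified Jacobian of $X$ is defined by a V-stability condition.
\end{thm}
\begin{proof}
Let $C$ be non-separating. By Lemma \ref{lem:prescribe}(1), $K_\sigma$ has a cube $Q$ with $S(Q)\supseteq E(C)$. Two vertices of $Q$ differ by $h_C$, so $h_C\in\Lambda_\sigma$. The second statement follows from Lemma \ref{lem:tutte} and Theorems \ref{thm:classification} and \ref{thm:smoothable}.
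\end{proof}

To construct examples, let $\Lambda\subseteq H$ have finite index. Choose strictly increasing functions $u_e:\Z+\half\to\R$ such that $u_e(a+h_e)=u_e(a)+h_e$ for all $h\in\Lambda$, and such that $u_e(a)-a$ is bounded. Then
\begin{equation}\label{eq:regular}
\sigma(W,c)=\sign\sum_{e\in B_W}b_W(e)\,u_e(c_e)
\end{equation}
satisfies (P1)--(P4), with $\Lambda\subseteq\Lambda_\sigma$. For $x\in\Z^E$, put $D_e(x)=[u_e(x_e-\half),u_e(x_e+\half)]$. If $e-e'$ is a signed cocycle and $x$ is semistable, then $D_e(x)$ and $D_{e'}(x)$ meet, by \eqref{eq:ss}. The next theorem extends the genus one examples of \cite{PT1}.

\begin{thm}\label{thm:examples}
Suppose that any two of the nodes $e_1,e_2,e_3$ form a separating pair. Then $X$ has a connected fine compactified Jacobian of index $r$ for every $r\geq1$.
\end{thm}
\begin{proof}
Orient the three edges along a cycle that contains them. Then each $e_i-e_j$ is a signed cocycle, so $h_{e_1}=h_{e_2}=h_{e_3}$ for all $h\in H$. The subgroup $\Lambda=\{h\in H:r\mid h_{e_1}\}$ has index $r$. Choose increasing functions with $u_{e_i}(a+r)=u_{e_i}(a)+r$, with $u_e(a+1)=u_e(a)+1$ for the other edges, and with
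\[u_{e_1}(r-\half)<u_{e_2}(\half),\qquad u_{e_2}(r-\half)<u_{e_3}(\half),\qquad u_{e_3}(r-\half)<u_{e_1}(r+\half).\]
For a generic choice, the function $\sigma$ in \eqref{eq:regular} is nowhere zero.

If $x$ is semistable, then the three intervals $D_{e_i}(x)$ meet pairwise, so they have a common point. Thus $(x_{e_1},x_{e_2},x_{e_3})$ lies on the path
\[(0,0,0)\to(r,0,0)\to(r,r,0)\to(r,r,r),\]
extended with period $(r,r,r)$. Modulo $(1,1,1)$, each period of this path runs once around the boundary of a triangle. So two of its points can differ by $(j,j,j)$ only if $r\mid j$. Hence, if $x$ and $x+h$ are semistable and $h\in H$, then $h\in\Lambda$. This shows that $\Lambda_\sigma=\Lambda$ and that $\sigma$ is embedded.
\end{proof}

\begin{example}\label{ex:K23}
Two smooth components that meet in two nodes give a curve with a separating pair whose connected fine compactified Jacobians are all smoothable \cite{PT2}.

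On the other hand, let $G=K_{2,3}$, which does not satisfy the hypothesis of Theorem \ref{thm:examples}. It consists of three paths with edges $e_i,e_i'$, which we orient from one trivalent vertex to the other. An element $h\in H$ has a value $h_i$ on the $i$th path, and $h_1+h_2+h_3=0$. Let $\Lambda=\{h:r\mid h_1\}$. For $i=2,3$, set $u_{e_i}(a)=a$ and $u_{e_i'}(a)=a+\half$. On the first path, require $u(a+r)=u(a)+r$ and
\[0<u_{e_1}(\half)<\dots<u_{e_1}(r-\half)<u_{e_1'}(\half)<\dots<u_{e_1'}(r-\half)<\half.\]
Then \eqref{eq:regular} is nowhere zero. If $x$ is semistable, the intervals $D_i(x)=D_{e_i}(x)\cap D_{e_i'}(x)$ are nonempty, and the cocycles with three edges give $0\in D_1(x)+D_2(x)+D_3(x)$. The interval $D=D_2(x)+D_3(x)$ has length $1$ and endpoints in $\half\Z$, so it meets only one integer translate of $(-\half,0)$.

Suppose that $x+h$ is also semistable, where $h\in H$ and $r\nmid h_1$. On the first path, both points lie on the staircase $(0,0)\to(r,0)\to(r,r)$, extended periodically. Neither is on the diagonal, since otherwise both would be multiples of $(r,r)$. So $D_1(x)$ and $D_1(x+h)$ are contained in $(0,\half)+r\Z$. We also have $D_2(x+h)+D_3(x+h)=D-h_1$. Thus $D$ meets both $(-\half,0)+r\Z$ and $(-\half,0)+h_1+r\Z$, a contradiction. A curve with dual graph $K_{2,3}$ therefore has connected fine compactified Jacobians of every index.
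\end{example}

\section{Tool and Computational Resource Disclosure}
This manuscript was written by an AI language model. None of the proofs relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{Ale} V. Alexeev, \textit{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. 40 (2004), 1241--1265.

\bibitem{Alp} J. Alper, \textit{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013), 2349--2402.

\bibitem{ABKS} Y. An, M. Baker, G. Kuperberg, and F. Shokrieh, \textit{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma 2 (2014), e24.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, \textit{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Cre} N. Crepeau, \textit{Stability conditions and subdivisions of Lawrence polytopes}, arXiv:2610.00591.

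\bibitem{FPV1} M. Fava, N. Pagani, and F. Viviani, \textit{A new class of compactified Jacobians for families of reduced curves}, arXiv:2505.08609.

\bibitem{FPV2} M. Fava, N. Pagani, and F. Viviani, \textit{A complete theory of smoothable compactified Jacobians of nodal curves}, arXiv:2412.03532.

\bibitem{HZ} J. Heinloth and X. Zhang, \textit{On the moment measure conjecture}, arXiv:2312.05951.

\bibitem{HRS} B. Huber, J. Rambau, and F. Santos, \textit{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. 2 (2000), 179--198.

\bibitem{OS} T. Oda and C. S. Seshadri, \textit{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem{PT1} N. Pagani and O. Tommasi, \textit{Geometry of genus one fine compactified universal Jacobians}, arXiv:2012.09142.

\bibitem{PT2} N. Pagani and O. Tommasi, \textit{Stability conditions for line bundles on nodal curves}, Forum Math. Sigma 12 (2024), arXiv:2309.08509.

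\bibitem{San} F. Santos, \textit{Triangulations of oriented matroids}, Mem. Amer. Math. Soc. 156 (2002), no. 741.

\bibitem{Swi} J. \'Swi\k{e}cicka, \textit{Quotients of toric varieties by actions of subtori}, Colloq. Math. 82 (1999), 105--116.

\bibitem{Tut} W. T. Tutte, \textit{How to draw a graph}, Proc. London Math. Soc. (3) 13 (1963), 743--767.

\bibitem{Viv} F. Viviani, \textit{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

\end{thebibliography}
\end{document}
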